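# The Semiclassical Gross–Neveu System: Global Well-Posedness and Continuum Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the renormalised time-dependent Hartree–Fock equations of the Gross–Neveu model, and of its chiral version, are globally well-posed without ultraviolet cutoff. The initial state may be any density matrix that is locally a Hilbert–Schmidt perturbation of the Dirac sea. This class is scaling-critical, and we assume no smallness, symmetry, decay or finiteness of the energy. The gap equation is treated as a forcing problem for a past-compact mass field. Its leading part is the logarithm of the wave operator, whose inversion yields local solutions. These are global because the full nonlinear condensate obeys a coercivity estimate, which we deduce from unitarity and the Pauli principle. On a circle, we also prove that the dynamics with cutoff converges to the renormalised one, and that states of finite energy have precompact orbits.

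## 1 Introduction

Very few interacting quantum field theories can be followed in real time. A standard test case is the model of Gross and Neveu [14], in which $N$ massless Dirac fields in $1+1$ dimensions interact through $(\bar\psi\psi)^2$. Like quantum chromodynamics, it is asymptotically free and generates a mass dynamically. As $N\to\infty$ one is left with a semiclassical problem: a quantised Dirac field moves in a classical mass field $\sigma$, which is in turn fixed by the quantum state. Formally,

$$
\begin{cases} i\partial_t\gamma=[D+V(\sigma),\gamma],\\ \sigma=-\lambda\,\langle\bar\psi\psi\rangle_\gamma ,\end{cases}\tag{1.1}
$$

where $\gamma$ is the one-particle density matrix and $\lambda$ is the bare coupling. These are the **time-dependent Hartree–Fock equations** of the model, and the second one is the **gap equation**. The state is subject to two requirements.

(I) It obeys the **Pauli principle**, $0\le\gamma\le1$.

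(II) At short distances it resembles the filled **Dirac sea**. The condensate $\langle\bar\psi\psi\rangle_\gamma$ then diverges logarithmically, and $\lambda$ must tend to zero as the cutoff is removed.

The system goes back to Dashen, Hasslacher and Neveu [6], and many explicit solutions are known. To our knowledge, it has remained open whether a general state has an evolution once the cutoff is removed, whether this evolution is unique, and whether it exists for all times. We answer all three questions affirmatively.

### 1.1 The quantisation of a Dirac field in two dimensions

Space is $\mathbb X=\mathbb R$ or the circle $\mathbb T=\mathbb R/L\mathbb Z$, on which spinors are antiperiodic. On $\mathfrak h=L^2(\mathbb X;\mathbb C^2)$, with chiral components $\psi=(\psi_+,\psi_-)$, set

$$
D=\begin{pmatrix}-i\partial_x&0\\0&i\partial_x\end{pmatrix},\qquad V(\sigma)=\begin{pmatrix}0&\sigma\\ \bar\sigma&0\end{pmatrix},\qquad P=1_{(-\infty,0)}(D).
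$$

The field $\sigma$ takes values in $\mathbb K=\mathbb R$ for the Gross–Neveu model and in $\mathbb K=\mathbb C$ for the chiral model.

An operator $0\le\gamma\le1$ is an **admissible state** if $1_J(\gamma-P)1_J$ is Hilbert–Schmidt for every bounded interval $J$. On $\mathbb T$ this means that $\gamma-P$ is Hilbert–Schmidt. By the Powers–Størmer criterion [21], the class contains every gauge-invariant quasifree state that is locally quasi-equivalent to the vacuum. Appendix A shows that it contains the ground and thermal states in any bounded static mass field, such as a kink, a baryon or a crystal.

The condensate is defined by point splitting. Fix an even $\theta\in C_c^\infty(\mathbb R)$ with $\theta\geq0$ and $\int\theta=1$, and a mass scale $m>0$. Let $\tau_a\psi=\psi(\cdot-a)$ and $\mu=e^{\gamma_E}m$, where $\gamma_E$ is Euler's constant. Put

$$
V_\varepsilon(\varphi)=\int\theta(y)\,\tau_{\varepsilon y/2}V(\varphi)\tau_{\varepsilon y/2}\,dy,\qquad 
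c_\varepsilon(\theta)=\frac1\pi\int\theta(y)\log\frac{2}{\mu\varepsilon|y|}\,dy .\tag{1.2}
$$

For $\varepsilon>0$ and $\varphi\in C_c^\infty$, the operator $V_\varepsilon(\varphi)$ has a smooth, compactly supported kernel and is trace class. We set $V_0=V$.

### 1.2 The Cauchy problem for the semiclassical Gross–Neveu system

Let $U_\sigma(t)$ be the unitary propagator of $D+V(\sigma(t))$. In Section 2 it is extended by continuity to all $\sigma\in L^2_{\rm loc}$.

**Definition 1.1.** Let $\gamma_0$ be admissible and let $S\in L^2_{\rm loc}([0,\infty)\times\mathbb X;\mathbb K)$. A **solution** on $[0,T)$ is a function $\sigma\in L^2_{\rm loc}([0,T)\times\mathbb X;\mathbb K)$ such that $\gamma(t)=U_\sigma(t)\gamma_0U_\sigma(t)^*$ satisfies

$$
\lim_{\varepsilon\to0}\Big\{\int\operatorname{Tr}\big(V_\varepsilon(\varphi(t))\gamma(t)\big)\,dt+c_\varepsilon(\theta)\langle\varphi,\sigma\rangle\Big\}=\langle\varphi,S\rangle\tag{1.3}
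$$

for all $\varphi\in C_c^\infty((0,T)\times\mathbb X;\mathbb K)$. Here $\langle\varphi,\sigma\rangle=\operatorname{Re}\iint\bar\varphi\sigma\,dx\,dt$.

The case $S=0$ is (1.1), and a constant $S$ describes a bare fermion mass. On $\mathbb R$, the ground state of $D+V(m)$ has $\gamma_{+-}(x,y)=-\frac m{2\pi}K_0(m|x-y|)$, so it solves (1.3) with $\sigma=m$ and $S=0$. Thus $m$ is the dynamically generated mass.

Equation (1.3) contains no derivative of $\sigma$, and its leading part is nonlocal. Galanda, Meda, Murro, Pinamonti and Schmid [12] met a similar structure in the linearised semiclassical Einstein equations. They pose a forcing problem for past-compact fields, eliminate the state, and invert the leading nonlocal operator through its spectral representation, so that only subleading retarded terms remain. We adopt this strategy, but use none of their theorems. We extend $\sigma$ by zero to $t<0$ and let the initial state act as a forcing term. Equation (1.3) then becomes

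$$
\frac1{2\pi}\log\Big(\frac{\partial_t^2-\partial_x^2}{m^2}\Big)\sigma+\text{(subleading terms)}=S .\tag{1.4}
$$

On $\mathbb T$ we also consider the **system with cutoff** $\varepsilon$, for $\varepsilon$ small:

$$
i\partial_t\gamma=[D+V_\varepsilon(\sigma),\gamma],\qquad \sigma=\lambda_\varepsilon\big(S-\rho_\varepsilon[\gamma]\big),\qquad \lambda_\varepsilon^{-1}=c_\varepsilon(\theta*\theta).\tag{1.5}
$$

Here $\rho_\varepsilon[\gamma]\in L^2(\mathbb T;\mathbb K)$ is defined by $\operatorname{Re}\int\bar\varphi\rho_\varepsilon[\gamma]=\operatorname{Tr}(V_\varepsilon(\varphi)(\gamma-P))$. For $S=0$ the energy is

$$
\mathcal E_\varepsilon(\gamma)=\operatorname{Tr}\big(D(\gamma-P)\big)-\tfrac12\lambda_\varepsilon\|\rho_\varepsilon[\gamma]\|_{L^2(\mathbb T)}^2\in(-\infty,\infty].
$$

The trace is taken in the plane-wave basis, where all its terms are nonnegative.

### 1.3 Summary of the main results and structure of the paper

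Section 2 treats the Dirac equation with a square-integrable mass field, and Section 3 derives the normal form (1.4). Section 4 establishes the coercivity of the condensate and deduces our main result. Below, $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

**Theorem 1.2 (Global well-posedness).** *Let $\mathbb X\in\{\mathbb R,\mathbb T\}$, $\mathbb K\in\{\mathbb R,\mathbb C\}$ and $m>0$. For every admissible $\gamma_0$ and every $S\in L^2_{\rm loc}$, there is a solution on $[0,\infty)$. It is unique on every time interval, it does not depend on $\theta$, and $\gamma(t)$ is admissible for all $t$. Moreover:*

*(i) On $\mathbb T$, with an absolute constant $C$,*

$$
\|\gamma(t)-P\|_2+\|\sigma\|_{L^2([0,t]\times\mathbb T)}\le Ce^{C(m+1/L)t}\big(\|\gamma_0-P\|_2+\|S\|_{L^2([0,t]\times\mathbb T)}\big).
$$

*In these norms, $(\gamma_0,S)\mapsto(\gamma(t),\sigma)$ is Lipschitz continuous on bounded sets.*

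*(ii) On $\mathbb R$, the restriction of $\sigma$ to a triangle $\{t>0,\ |x-x_0|+t<a\}$ depends only on $S$ in the triangle and on the compression of $\gamma_0$ to its base. The solution depends continuously on the data in the corresponding local norms.*

Both norms in (i) are invariant under dilations of spacetime. No compatibility condition is imposed on $\gamma_0$, so sudden quenches are included. In Section 5 we remove the cutoff and study large times.

**Theorem 1.3 (Continuum limit).** *Let $\mathbb X=\mathbb T$, and let admissible states $\gamma_{0,\varepsilon}$ satisfy $\|\gamma_{0,\varepsilon}-\gamma_0\|_2\to0$. Then the solutions $(\sigma_\varepsilon,\gamma_\varepsilon)$ of (1.5) converge to the solution of Theorem 1.2: for every $T<\infty$,*

$$
\|\sigma_\varepsilon-\sigma\|_{L^2([0,T]\times\mathbb T)}+\sup_{0\le t\le T}\|\gamma_\varepsilon(t)-\gamma(t)\|_2\longrightarrow0 .
$$

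**Theorem 1.4 (Absence of runaway solutions).** *Suppose in addition that $S=0$ and $\sup_\varepsilon\mathcal E_\varepsilon(\gamma_{0,\varepsilon})<\infty$. Then $\sigma\in L^\infty([0,\infty);L^2(\mathbb T))$, and $\{\gamma(t)-P:t\ge0\}$ is precompact in the Hilbert–Schmidt norm.*

### 1.4 Future outlook

We take (1.1) as the starting point and do not derive it from the theory with finitely many flavours. The continuum limit is proved only on the circle. We also say nothing about scattering on the line or about the asymptotic stability of solitons. Theorem 1.2 provides the flow for which these questions can now be posed.

### 1.5 Historical survey

Kinks, baryons and breathers of the model were found by inverse scattering in [6, 23]. Dunne and Thies [7, 8] constructed explicit solutions describing the scattering of any number of them. Their potentials are reflectionless and depend on finitely many parameters. The constructive results [9, 13, 16] concern Euclidean correlation functions and do not address this Cauchy problem.

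The closest rigorous result on the dynamics is that of Hainzl, Lewin and Sparber [15]. They proved global existence for the Hartree–Fock evolution of the three-dimensional Dirac sea with a fixed ultraviolet cutoff; see [2] for graphene. For renormalised backreaction equations, Meda, Pinamonti and Siemssen [20] obtained local solutions in homogeneous cosmology, and [12] treats a linearised problem without symmetry. Theorem 1.2 is at once nonlinear, global, and free of cutoff and symmetry.

Several of our tools are borrowed. Norms adapted to null lines come from the study of classical Dirac equations in one dimension [3, 19]. The Hilbert–Schmidt property of pair creation is classical [22], and the linear response of a Fermi sea was separated from the higher orders in [17]. Logarithmic Volterra operators were inverted in [4, 12, 20], and the kernel in Proposition 3.2 is built from Riesz distributions [18]. One step of Theorem 4.2 is in the spirit of quantum inequalities [10, 11]. Section 5.3 uses an inequality from [1]. The coercivity estimate of Theorem 4.2 appears to be new.

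**General notation and conventions.**

- Except in Section 4.4 and Appendix A, $\mathbb X=\mathbb T$. Local estimates are made on $I=[0,T]$ with $T\le L/8$.
- For functions, $\|\cdot\|$ is the norm of $L^2(I\times\mathbb T)$. Functions are extended by zero to $t<0$. The space $C^\infty_{\rm pc}$ consists of the smooth functions on $I\times\mathbb T$ that vanish near $t=0$.
- The trace class and the Hilbert–Schmidt class are $\mathfrak S_1$ and $\mathfrak S_2$, with norms $\|\cdot\|_1$ and $\|\cdot\|_2$. We write $\operatorname{Re}A=\frac12(A+A^*)$, $Q=\gamma-P$ and $U_0(t)=e^{-itD}$.
- Constants $C$ depend at most on $\theta$, and constants $C_R$ also on $R$.
- The projection $P$ is diagonal in chirality, with kernel
$$
P_{\pm\pm}(x,y)=\tfrac12\delta(x-y)\mp\frac i{4\pi}\,\mathrm{pv}\,\kappa\Big(\frac{x-y}2\Big),\qquad \kappa(r)=\frac{2\pi}{L\sin(2\pi r/L)} .\tag{1.6}
$$
On $(0,L/4]$ we have $\kappa>0$ and $|\kappa(r)-1/r|\le C/L$.

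## 2 Square-integrable mass perturbations

The mass field couples waves that travel in opposite directions. In this section we use this transversality to show that $U_\sigma-U_0$ is Hilbert–Schmidt whenever $\sigma\in L^2$.

### 2.1 Estimates along null lines

For spinors with components in a separable Hilbert space, define

$$
\|\psi\|_X^2=\sum_\pm\int_{\mathbb T}\sup_{t\in I}|\psi_\pm(t,u\pm t)|^2\,du,\qquad
\|F\|_Y^2=\sum_\pm\int_{\mathbb T}\Big(\int_I|F_\pm(t,u\pm t)|\,dt\Big)^2du .
$$

Elements of $X$ are required to be continuous along almost every such line.

We identify $K\in\mathfrak S_2$ with its kernel $x\mapsto K(x,\cdot)$, a spinor with components in the dual space $\mathfrak h^*$. Time-dependent operators may thus belong to $X$ or $Y$, and $\sup_t\|K(t)\|_2\le\|K\|_X$. Right multiplication by a bounded operator is bounded on both spaces. Left and right multiplication by $\tau_a$ are strongly continuous groups of isometries.

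We introduce the Duhamel operator and the retarded and advanced Born terms:

$$
\mathcal DF(t)=-i\int_0^tU_0(t-t')F(t')\,dt',\qquad B^\varepsilon_\sigma=\mathcal D\big(V_\varepsilon(\sigma)U_0\big),
$$

$$
A^\varepsilon_\varphi(t)=\int_t^TU_0(t-t')V_\varepsilon(\varphi(t'))U_0(t')\,dt' .
$$

The superscript is omitted when $\varepsilon=0$.

**Lemma 2.1.** *For all $\varepsilon\ge0$,*

$$
\|V_\varepsilon(\sigma)\psi\|_Y\le\|\sigma\|\|\psi\|_X,\qquad\|\mathcal DF\|_X\le\|F\|_Y,\qquad\Big\|\int_IK^*F\,dt\Big\|_1\le\|K\|_X\|F\|_Y,
$$

*and $\|B^\varepsilon_\sigma\|_X\le\|\sigma\|$, $\|A^\varepsilon_\varphi\|_X\le\|\varphi\|$. As $\varepsilon\to0$, we have $V_\varepsilon(\sigma)\psi\to V(\sigma)\psi$ in $Y$, and $B_\sigma^\varepsilon\to B_\sigma$, $A_\varphi^\varepsilon\to A_\varphi$ in $X$.*

*Proof.* Let $\varepsilon=0$. Put $\sigma_u(t)=\sigma(t,u+t)$ and $\psi_-^\sharp(v)=\sup_t|\psi_-(t,v-t)|$. Since $2T\le L$,

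$$
\int_I|\sigma\psi_-|(t,u+t)\,dt\le\int_I|\sigma_u(t)|\,\psi_-^\sharp(u+2t)\,dt\le\|\sigma_u\|_{L^2(I)}\|\psi_-^\sharp\|_{L^2(\mathbb T)} .
$$

Squaring, integrating in $u$ and adding the other component gives the first estimate. The second holds because $\mathcal D$ integrates along the null lines. The third holds because $\int K^*F\,dt$ is an integral over $(t,x)$ of rank-one operators of trace norm $|K_\pm||F_\pm|$. Next,

$$
(B_\sigma\psi)_+(t,u+t)=-i\int_0^t\sigma_u(t')\psi_-(u+2t')\,dt' .
$$

As a functional of $\psi\in\mathfrak h$, this is continuous in $t$ and has squared norm at most $\frac12\|\sigma_u\|^2_{L^2(I)}$. The other component and $A_\varphi$ are treated in the same way.

Since $\tau_a$ commutes with $U_0$, the objects with $\varepsilon>0$ are averages of translates of those with $\varepsilon=0$. This gives the remaining claims. ∎

### 2.2 The propagator

**Proposition 2.2.** *Let $\varepsilon\ge0$ and $\|\sigma\|,\|\sigma'\|\le R$. For $\psi_0\in\mathfrak h$, the equation $\psi=U_0\psi_0+\mathcal DV_\varepsilon(\sigma)\psi$ has a unique solution $\psi=U^\varepsilon_\sigma\psi_0$ in $X$, and $U_\sigma^\varepsilon(t)$ is unitary. The operator $W^\varepsilon_\sigma=U_\sigma^\varepsilon-U_0$ lies in $X$ and satisfies*

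$$
W^\varepsilon_\sigma=B^\varepsilon_\sigma+\mathcal DV_\varepsilon(\sigma)W^\varepsilon_\sigma,\qquad\|W^\varepsilon_\sigma-W^\varepsilon_{\sigma'}\|_X\le C_R\|\sigma-\sigma'\|,\qquad\lim_{\varepsilon\to0}\|W^\varepsilon_\sigma-W_\sigma\|_X=0 .\tag{2.1}
$$

*For $\varepsilon=0$ the propagation speed is at most one, and, for $\sigma$ of any size,*

$$
\|W_\sigma\|_X\le\|\sigma\| .\tag{2.2}
$$

*Proof.* Divide $I$ into at most $4R^2+1$ intervals, on each of which $\sigma$ has norm at most $\frac12$. Solving successively by Neumann series, we find that $1-\mathcal DV_\varepsilon(\sigma)$ has an inverse on $X$ of norm at most $C_R$. Lemma 2.1 and the resolvent identity then give (2.1).

For smooth $\sigma$ we recover the usual propagator. By (2.1), it suffices to prove the remaining statements in that case. Solutions with $\varepsilon=0$ obey

$$
\partial_t(|\psi_+|^2+|\psi_-|^2)+\partial_x(|\psi_+|^2-|\psi_-|^2)=0 .
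$$

Integrating over $u+t\le x\le u+L-t$, $t\in I$, shows that the restriction to a null line,

$$
J_u:\mathfrak h\to L^2(I),\quad (J_u\psi_0)(t)=(U_\sigma\psi_0)_-(t,u+t),\qquad\text{satisfies}\qquad\|J_u\|^2\le\tfrac12 .\tag{2.3}
$$

Now $(W_\sigma\psi_0)_+(t,u+t)=-i\int_0^t\sigma_u\,J_u\psi_0\,dt'$. This functional has squared norm at most $\frac12\|\sigma_u\|_{L^2(I)}^2$, and the other component is analogous. This proves (2.2). ∎

Composition and finite propagation speed define $U_\sigma(t)$ for all times and all $\sigma\in L^2_{\rm loc}$, on $\mathbb T$ and on $\mathbb R$. Since $U_0$ commutes with $P$, (2.2) gives

$$
\|Q(t)\|_2\le\|Q_0\|_2+2\|\sigma\|,\qquad t\in I.\tag{2.4}
$$

## 3 The renormalised gap equation

We now eliminate the state from (1.3). The only divergent contribution is the linear response of the Dirac sea. We compute it, invert it, and show that all other terms are bounded in $L^2$.

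### 3.1 The nonlocal contribution of the Dirac sea

The part of $U_\sigma PU_\sigma^*$ that is linear in $\sigma$ is

$$
\gamma^{(1)}(t)=-i\int_0^tU_0(r)[V(\sigma(t-r)),P]U_0(-r)\,dr .
$$

Define the retarded convolution operator $\mathcal L^\theta_\varepsilon$ by

$$
\langle\varphi,\mathcal L^\theta_\varepsilon\sigma\rangle=c_\varepsilon(\theta)\langle\varphi,\sigma\rangle+\int_I\operatorname{Tr}\big(V_\varepsilon(\varphi)\gamma^{(1)}\big)\,dt .
$$

For $f\in C^\infty_{\rm pc}$ put

$$
\mathcal Lf(t,x)=\frac1{2\pi}\sum_\pm\lim_{\delta\to0}\Big[f(t,x)\log\frac1{\mu\delta}-\int_\delta^T\kappa(r)f(t-r,x\mp r)\,dr\Big].\tag{3.1}
$$

This is also a retarded convolution, so it extends to distributions supported in $t\ge0$.

**Proposition 3.1 (Vacuum response).** *As $\varepsilon\to0$, we have $\mathcal L_\varepsilon^\theta f\to\mathcal Lf$ uniformly for $f\in C^\infty_{\rm pc}$, and $\mathcal L_\varepsilon^\theta\sigma\to\mathcal L\sigma$ in distributions for $\sigma\in L^2$.*

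*Proof.* For $\sigma=f$, the relevant component of the kernel is

$$
\gamma^{(1)}_{+-}(t,x,y)=-i\int_0^t\big[f(t-r,x-r)P_{--}-f(t-r,y+r)P_{++}\big](x-r,y+r)\,dr ,
$$

where the last argument refers to the kernels $P_{\pm\pm}$. Insert (1.6). The two delta terms cancel, because $x-r=y+r$ on their support. Shifting the integration variable gives

$$
2\gamma^{(1)}_{+-}\big(t,x+\tfrac z2,x-\tfrac z2\big)=-\frac1{2\pi}\sum_\pm\mathrm{pv}\!\int_{-z/2}^{t-z/2}\kappa(r)f\big(t-\tfrac z2-r,x\mp r\big)\,dr .
$$

Let $\delta=|z|/2$. If $z>0$, the principal value over $[-\delta,\delta]$ is $O(\delta)$. Replacing $t-z/2$ by $t$ costs $O(\delta|\log\delta|)$. Hence

$$
2\gamma^{(1)}_{+-}\big(t,x+\tfrac z2,x-\tfrac z2\big)+\frac{f(t,x)}\pi\log\frac2{\mu|z|}\longrightarrow\mathcal Lf(t,x)
$$

uniformly as $z\to0$. The average of the left-hand side over $z=\varepsilon y$ with weight $\theta(y)$ is $\mathcal L^\theta_\varepsilon f$. This proves the first claim. The second follows by moving the convolution onto the test function and reversing time. ∎

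### 3.2 Inversion of the nonlocal operator

Write $\mathcal L=\mathcal L_\infty+\mathcal R$, where $\mathcal L_\infty$ is (3.1) with $\kappa(r)$ replaced by $1/r$ and the integral extended to infinity. The operator $\mathcal R$ has norm at most $C$ on $L^2(I\times\mathbb T)$.

A **causal region** will be either $(0,T)\times\mathbb T$ or a truncated triangle $\{0<t<T,\ |x|+t<a\}$ with $a\le L/8$.

**Proposition 3.2.** *The operator $\mathcal L_\infty$ is inverted by convolution with a function $\mathsf K\ge0$ supported in the forward light cone. For $mT<1$,*

$$
\|\mathsf K\|_{L^1(I\times\mathbb R)}\le\frac{e\pi}{\log(1/mT)} .\tag{3.2}
$$

*If $\sigma,g\in L^2(I\times\mathbb T)$, then $\mathcal L_\infty\sigma=g$ in a causal region if and only if $\sigma=\mathsf K*g$ there.*

**Remark 3.3.** As in [12, Section 4], the inverse is a superposition of retarded Klein–Gordon propagators. Indeed,

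$$
\frac1{\log(z/m^2)}=\frac{m^2}{z-m^2}+\int_0^\infty\frac{dM}{(z+M)\big(\log^2(M/m^2)+\pi^2\big)} .
$$

The pole reflects the instability of the massless vacuum. The smallness of (3.2) for short times reflects asymptotic freedom.

*Proof of Proposition 3.2.* Take the Laplace transform in $t$, with variable $s$, and the Fourier transform in $x$, with variable $k$. For $\operatorname{Re}z>0$ we have $\int_\delta^\infty e^{-zr}\,dr/r=-\log(z\delta)-\gamma_E+o(1)$. Thus $\mathcal L_\infty$ has the symbol

$$
F(s,k)=\frac1{2\pi}\sum_\pm\log\frac{s\pm ik}{m}=\frac1{2\pi}\log\frac{s^2+k^2}{m^2}.
$$

The function $R_\nu=2^{1-2\nu}\Gamma(\nu)^{-2}(t^2-x^2)^{\nu-1}1_{t>|x|}$ has transform $(s^2+k^2)^{-\nu}$, as one checks in null coordinates. Therefore

$$
\mathsf K=2\pi\int_0^\infty m^{2\nu}R_\nu\,d\nu
$$

has transform $1/F$ for $\operatorname{Re}s>m$. Since $\mathsf K\geq0$, its integral over $t\le T$ is at most $e\iint e^{-t/T}\mathsf K=e/F(1/T,0)$. This is (3.2).

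Suppose that $\mathcal L_\infty\sigma=g$ in a causal region. As $F$ grows logarithmically, $\mathcal L_\infty\sigma-g\in H^{-1/4}_{\rm loc}$. No nonzero distribution of this class is supported on a line, so the equation also holds across the base $t=0$. The kernels of $\mathcal L_\infty$ and of its inverse are supported in the forward cone. We may therefore convolve with $\mathsf K$ and obtain $\sigma=\mathsf K*g$ in the region. The converse follows by applying $\mathcal L_\infty$. ∎

### 3.3 Logarithmic operator plus subleading contributions

Insert $U_\sigma=U_0+W_\sigma$ and (2.1) into $Z=\int_IU_\sigma^*V(\varphi)U_\sigma\,dt$. Fubini's theorem gives $\int U_0^*V(\varphi)\mathcal DF\,dt=-i\int A_\varphi^*F\,dt$. Hence $Z=Z_0+Z_1+Z_2$, where

$$
\begin{aligned}
Z_0&=A_\varphi(0),\qquad Z_1=2\operatorname{Re}\int_IU_0^*V(\varphi)B_\sigma\,dt,\\
Z_2&=\int_IW_\sigma^*V(\varphi)W_\sigma\,dt+2\operatorname{Re}\Big(-i\int_IA_\varphi^*V(\sigma)W_\sigma\,dt\Big).
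\end{aligned}\tag{3.3}
$$

By Section 2,

$$
\|Z_0\|_2\le\|\varphi\|,\qquad\|Z_1\|_2\le2\|\varphi\|\|\sigma\|,\qquad\|Z_2\|_1\le3\|\varphi\|\|\sigma\|^2 .
$$

We may therefore define $\mathcal N(\sigma,\gamma_0)\in L^2(I\times\mathbb T;\mathbb K)$ by

$$
\langle\varphi,\mathcal N(\sigma,\gamma_0)\rangle=\operatorname{Tr}\big(Q_0(Z_0+Z_1)\big)+\operatorname{Tr}(\gamma_0Z_2).\tag{3.4}
$$

Replacing $V$ by $V_\varepsilon$ everywhere defines $\mathcal N_\varepsilon$, with $\mathcal N_0=\mathcal N$.

**Proposition 3.4 (Normal form).** *For every $\sigma\in L^2$ the limit in (1.3) exists, and the gap equation on $I$ is equivalent to*

$$
\mathcal L\sigma+\mathcal N(\sigma,\gamma_0)=S .\tag{3.5}
$$

*If $\|\sigma\|,\|\sigma'\|,\|Q_0\|_2,\|Q_0'\|_2\le R$, then, uniformly in $\varepsilon\ge0$ and $T$,*

$$
\|\mathcal N_\varepsilon(\sigma,\gamma_0)\|\le C_R,\qquad\|\mathcal N_\varepsilon(\sigma,\gamma_0)-\mathcal N_\varepsilon(\sigma',\gamma_0')\|\le C_R\big(\|\sigma-\sigma'\|+\|Q_0-Q_0'\|_2\big).\tag{3.6}
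$$

*Finally, $\mathcal N_\varepsilon(\sigma,\gamma_0)\to\mathcal N(\sigma,\gamma_0)$ in $L^2$ as $\varepsilon\to0$.*

*Proof.* Let $\tilde Z_j$ be (3.3) with only $V(\varphi)$ replaced by $V_\varepsilon(\varphi)$. These operators are trace class, and

$$
\int_I\operatorname{Tr}\big(V_\varepsilon(\varphi)\gamma\big)dt=\operatorname{Tr}(P\tilde Z_0)+\operatorname{Tr}(P\tilde Z_1)+\operatorname{Tr}\big(Q_0(\tilde Z_0+\tilde Z_1)\big)+\operatorname{Tr}(\gamma_0\tilde Z_2).
$$

The first term vanishes because $\tilde Z_0$ is off-diagonal in chirality. The second, together with the counterterm, equals $\langle\varphi,\mathcal L^\theta_\varepsilon\sigma\rangle$. By Lemma 2.1, $\tilde Z_j\to Z_j$ in $\mathfrak S_2$ for $j=0,1$, and in $\mathfrak S_1$ for $j=2$. Proposition 3.1 now gives (3.5). The bounds (3.6) follow from Lemma 2.1, (2.1) and $0\le\gamma_0\le1$.

For the last claim, note that each term of (3.4) is built from one of the expressions

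$$
\operatorname{Tr}\big(Q_0A_\varphi(0)\big),\qquad\operatorname{Tr}\int K^*V(\varphi)K'\,dt,\qquad\operatorname{Tr}\int A_\varphi^*F\,dt ,
$$

where $K,K'\in X$ and $F\in Y$ do not depend on $\varphi$. In the corresponding term of $\mathcal N_\varepsilon$, move the translations in $V_\varepsilon(\varphi)$ or $A^\varepsilon_\varphi$ onto the other factors. Those factors converge in norm by Section 2. The convergence is therefore uniform for $\|\varphi\|\le1$. ∎

## 4 Well-posedness of the Cauchy problem

The normal form gives local solutions at once. It does not give global ones, since $\mathcal N$ dominates $\mathcal L$ when $\sigma$ is large. The main step of this section shows that the full nonlinear condensate obeys the same lower bound as its linear part.

### 4.1 Local existence and uniqueness

**Proposition 4.1.** *For each $R\ge1$ there is $T_R>0$, depending only on $R$, $m$ and $L$, with the following property. If $T\le T_R$ and $\|Q_0\|_2,\|S\|\le R$, then there is a solution on $I$ with $\|\sigma\|\le R$, which depends Lipschitz continuously on $(Q_0,S)$.*

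*Two square-integrable solutions with the same data in a causal region coincide there.*

*Proof.* By Propositions 3.2 and 3.4, the gap equation is the fixed-point equation

$$
\sigma=\mathsf K*\big(S-\mathcal R\sigma-\mathcal N(\sigma,\gamma_0)\big).
$$

By (3.2) and (3.6), for small $T$ the right-hand side maps the ball of radius $R$ into itself, with Lipschitz constant $\frac12$. This gives existence and Lipschitz dependence.

Let $\sigma_1,\sigma_2$ solve the equation in a causal region, and extend them by zero outside it. Choose $R$ larger than their norms and than the bound (2.4). Both satisfy the fixed-point equation in the region. Hence, on $t<T_R$, the norm of $\sigma_1-\sigma_2$ is at most half of itself, and so $\sigma_1=\sigma_2$ there. The two states then agree at time $T_R$, and we repeat the argument from that time. ∎

### 4.2 Coercivity of the nonlinear condensate

**Theorem 4.2.** *There is a constant $C_0$ such that, for every admissible $\gamma_0$, every $T\le L/8$ and every $\sigma\in C^\infty_{\rm pc}$,*

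$$
\langle\sigma,\mathcal L\sigma+\mathcal N(\sigma,\gamma_0)\rangle\ge\Big(\frac1\pi\log\frac1{mT}-C_0\Big)\|\sigma\|^2-2\|Q_0\|_2\|\sigma\| .\tag{4.1}
$$

**Remark 4.3.** The coefficient of $\|\sigma\|^2$ depends neither on the state nor on the size of $\sigma$. Half of the logarithm comes from the Pauli principle on null lines, and the other half from unitarity and causality.

*Proof of Theorem 4.2.* Take $\varphi=\sigma$ in (3.3). By (3.4),

$$
\langle\sigma,\mathcal N\rangle=\operatorname{Tr}(Q_0Z)+\operatorname{Tr}(PZ_2).
$$

Put $G_\pm(r)=\langle\sigma,\sigma(\cdot-r,\cdot\mp r)\rangle$, so that $|G_\pm|\le\|\sigma\|^2$. By (3.1), $\langle\sigma,\mathcal L\sigma\rangle=\ell_++\ell_-$, where

$$
\ell_\pm=\frac1{2\pi}\lim_{\delta\to0}\Big[\|\sigma\|^2\log\frac1{\mu\delta}-\int_\delta^T\kappa\,G_\pm\,dr\Big].\tag{4.2}
$$

**Step 1: an exact decomposition of $Z$.** Let $\psi=U_\sigma\psi_0$ be a smooth solution, so that

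$$
(\psi_0,Z\psi_0)=2\operatorname{Re}\iint\bar\psi_+\sigma\psi_-\,dx\,dt .
$$

On the line $x=u+t$, set $f=\sigma_uJ_u\psi_0$. The Dirac equation gives $\psi_+(t,u+t)=\psi_+(0,u)-i\int_0^tf$. Hence this line contributes

$$
2\operatorname{Re}\Big(i\,\overline{\psi_+(0,u)}\,\big[\psi_+(T,u+T)-\psi_+(0,u)\big]\Big)-i\iint_{I^2}\overline{f(t)}\operatorname{sgn}(t-t')f(t')\,dt\,dt' .
$$

Let $\Omega=U_0(T)^*U_\sigma(T)$, and let $\Pi_+$ be the projection onto the component $\psi_+$. Let $\mathsf a_u$ be the Hilbert–Schmidt operator on $L^2(I)$ with kernel $-i\,\overline{\sigma_u(t)}\operatorname{sgn}(t-t')\sigma_u(t')$. We have shown that

$$
Z=\mathsf A+\mathsf B,\qquad\mathsf A=\int_{\mathbb T}J_u^*\mathsf a_uJ_u\,du,\qquad\mathsf B=2\operatorname{Re}\big(i\Pi_+(\Omega-1)\big).
$$

Since $\sigma$ is bounded, all these operators have convergent Dyson expansions. Denote by $\mathsf A'$ and $\mathsf B'$ the parts of degree at least three in $\sigma$. Comparing degrees gives $Z_2=\mathsf A'+\mathsf B'$. Explicitly,

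$$
\mathsf A'=\int_{\mathbb T}\big(J_u^*\mathsf a_uJ_u-J_u^{0*}\mathsf a_uJ_u^0\big)\,du,\qquad (J_u^0\psi)(t)=\psi_-(u+2t).
$$

The kernel of $J_u-J_u^0$ is $(W_\sigma)_-(t,u+t)$. By the proof of (2.2), its norm in $\mathfrak h^*$ is at most $T^{1/2}\|\sigma\|_\infty$. So $J_u-J_u^0$ is Hilbert–Schmidt, uniformly in $u$. Thus $\mathsf A'$ is trace class, and so is $\mathsf B'=Z_2-\mathsf A'$.

Set $\gamma_u=J_u\gamma_0J_u^*$ and $P_u=J_u^0PJ_u^{0*}$. Then $\gamma_u-P_u\in\mathfrak S_2$, and cyclicity of the trace gives

$$
\begin{aligned}
\langle\sigma,\mathcal L\sigma+\mathcal N\rangle={}&\Big[\ell_++\int_{\mathbb T}\operatorname{Tr}\big((\gam_u-P_u)\mathsf a_u\big)du\Big]\\&+\Big[\ell_-+\operatorname{Tr}(P\mathsf B')\Big]+\operatorname{Tr}(Q_0\mathsf B).
\end{aligned}\tag{4.3}
$$

By (2.2), $|\operatorname{Tr}(Q_0\mathsf B)|\le2\|Q_0\|_2\|\sigma\|$. It remains to bound each bracket from below by $\big(\frac1{2\pi}\log\frac1{mT}-C\big)\|\sigma\|^2$.

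**Step 2: the Pauli principle.** Fix an odd, compactly supported function $h$ that equals $\operatorname{sgn}$ on $[-2,2]$ and is smooth away from $0$. Its Fourier transform is bounded, and $\hat h(\omega)=2/(i\omega)+O(\omega^{-2})$. Let $h_\delta$ be the convolution of $h(\cdot/T)$ with $\delta^{-1}\theta(\cdot/\delta)$. Write

$$
-ih_\delta(r)=\frac1{2\pi}\int b_\delta(\omega)e^{i\omega r}d\omega,\qquad b_\delta(\omega)=-iT\,\hat h(T\omega)\,\hat\theta(\delta\omega).
$$

The function $b_\delta$ is real and odd, and $|\hat\theta|\le1$. For small $\delta$ we therefore have

$$
\frac1{2\pi}\int\max(-b_\delta,0)\,d\omega\le\frac1\pi\log\frac T\delta+C,\qquad\int_0^T\kappa\,|h_\delta-1_{r>\delta}|\,dr\le C .\tag{4.4}
$$

Define $\mathsf a_u^\delta$ like $\mathsf a_u$, with $h_\delta$ in place of $\operatorname{sgn}$. Then $\mathsf a_u^\delta\to\mathsf a_u$ in $\mathfrak S_2$, uniformly in $u$. Moreover,

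$$
\mathsf a_u^\delta=\frac1{2\pi}\int b_\delta(\omega)\,|v_\omega\rangle\langle v_\omega|\,d\omega,\qquad v_\omega(t)=\overline{\sigma_u(t)}e^{i\omega t},
$$

so $\mathsf a_u^\delta$ is trace class. The Pauli principle and (2.3) give $0\le\gamma_u\le\frac12$. Hence

$$
\int_{\mathbb T}\operatorname{Tr}(\gamma_u\mathsf a_u^\delta)\,du\ge-\Big(\frac1{2\pi}\log\frac T\delta+C\Big)\|\sigma\|^2 .
$$

On the other hand, by (1.6), $P_u$ has kernel $\frac14\delta(t-t')+\frac i{4\pi}\mathrm{pv}\,\kappa(t-t')$. Since $h_\delta(0)=0$,

$$
-\int_{\mathbb T}\operatorname{Tr}(P_u\mathsf a_u^\delta)\,du=\frac1{2\pi}\int_0^T\kappa\,h_\delta\,G_+\,dr .
$$

By (4.4), this cancels the integral in $\ell_+$ up to an error $C\|\sigma\|^2$. The terms in $\log\delta$ cancel as well. Letting $\delta\to0$ gives the required bound for the first bracket.

**Step 3: unitarity and causality.** Consider the block $K=\Pi_+(\Omega-1)\Pi_+$. Its Dyson series sums over broken null paths that begin and end moving to the right. A path that spends a total time $r$ moving to the left and ends at $u+T$ must start at $u+2r$. Therefore

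$$
(K\psi)(u)=-\int_0^Tg(u,r)\,\psi(u+2r)\,dr,\qquad g=\sum_{n\geq1}g_n ,
$$

where $g_n$ collects the paths with $2n$ turns. Each $g_n$ is continuous on $\mathbb T\times I$. Integrating over the durations of the $n$ leftward and $n+1$ rightward segments gives

$$
|g_n(u,r)|\le\|\sigma\|_\infty^{2n}\frac{r^{n-1}}{(n-1)!}\frac{(T-r)^n}{n!}.
$$

The first term is

$$
g_1(u,r)=\int_r^T\sigma(t,u+t)\,\overline{\sigma(t-r,u+t+r)}\,dt .
$$

Put $H(r)=\int_{\mathbb T}g\,du$ and $H_1(r)=\int_{\mathbb T}g_1\,du$. Then

$$
\operatorname{Re}H_1=G_-,\qquad H-H_1=O(r),\qquad H(0)=\|\sigma\|^2,\qquad H(T)=0 .
$$

Extend $H$ continuously by $H(-r)=\overline{H(r)}$, and by zero for $|r|>T$. For the right-moving plane waves $e_p=L^{-1/2}e^{ipx}$, with $p\in\frac{2\pi}L(\mathbb Z+\frac12)$, we have

$$
(e_p,Ke_p)=-\frac1L\int_0^TH(r)e^{2ipr}dr .
$$

Since $\Omega$ is unitary, the real part of this number is nonpositive. Thus $\int H(r)e^{2ipr}dr\ge0$ for every $p$. The functions $e^{2ipr}$ form an orthogonal basis of $L^2(-L/4,L/4)$, so $H$ is continuous with nonnegative Fourier coefficients. By Fejér's theorem,

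$$
|H(r)|\le H(0)=\|\sigma\|^2 .\tag{4.5}
$$

The $--$ block of $\mathsf B'$ vanishes, so the following series converges absolutely:

$$
\operatorname{Tr}(P\mathsf B')=\sum_{p<0}(e_p,\mathsf B'e_p)=\frac2L\sum_{p<0}\operatorname{Im}\int_0^T(H-H_1)(r)\,e^{2ipr}dr .
$$

The Abel sums $\frac1L\sum_{p<0}e^{p(\eta+2ir)}$ are bounded in modulus by $\kappa(r)/4\pi$, and they converge to $-i\kappa(r)/4\pi$ as $\eta\downarrow0$. Since $H-H_1=O(r)$, dominated convergence yields

$$
\operatorname{Tr}(P\mathsf B')=-\frac1{2\pi}\int_0^T\kappa\,(\operatorname{Re}H-G_-)\,dr .
$$

Adding $\ell_-$ and using (4.5), we obtain

$$
\begin{aligned}
\ell_-+\operatorname{Tr}(P\mathsf B')&=\frac1{2\pi}\lim_{\delta\to0}\Big[\|\sigma\|^2\log\frac1{\mu\delta}-\int_\delta^T\kappa\operatorname{Re}H\,dr\Big]\\&\ge\Big(\frac1{2\pi}\log\frac1{mT}-C\Big)\|\sigma\|^2 .
\end{aligned}
$$

This bounds the second bracket in (4.3) and completes the proof. ∎

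### 4.3 Global solutions on the circle

*Proof of Theorem 1.2 for $\mathbb X=\mathbb T$.* Let $T_0=\min\big(L/8,\ m^{-1}e^{-\pi(C_0+1)}\big)$, and let $\sigma$ be a solution on $I$ with $T\le T_0$. Then $\mathcal L\sigma=S-\mathcal N$ belongs to $L^2$. As in Proposition 3.2, this identity also holds across $t=0$.

Convolve $\sigma$ with mollifiers supported in $t>0$. These commute with $\mathcal L$, so we obtain

$$
\sigma_n\in C^\infty_{\rm pc}\quad\text{with}\quad\sigma_n\to\sigma\quad\text{and}\quad\mathcal L\sigma_n\to\mathcal L\sigma\quad\text{in }L^2 .\tag{4.6}
$$

By (3.6), inequality (4.1) passes to the limit. It gives $\langle\sigma,S\rangle\ge\|\sigma\|^2-2\|Q_0\|_2\|\sigma\|$. Together with (2.4), this yields

$$
\|\sigma\|\le2\|Q_0\|_2+\|S\|,\qquad\|Q(t)\|_2\le5\|Q_0\|_2+2\|S\|\quad(t\in I).
$$

The step $T_0$ does not depend on the data. Iterating, we obtain the estimate in (i) for as long as the solution exists. The solution does not depend on $\theta$, because (3.5) does not. We may therefore fix $\theta$ once and for all, and the constant is absolute.

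Suppose that the maximal time of existence $T_*$ is finite. Then $\|Q(t)\|_2$ is bounded on $[0,T_*)$. By Proposition 4.1 we can restart shortly before $T_*$ and solve beyond it. The two solutions agree on their overlap, and (1.3) is local in time, so they form a single solution. This contradicts maximality.

Uniqueness and Lipschitz dependence follow by applying Proposition 4.1 finitely many times. ∎

### 4.4 Global solutions on the line

*Proof of Theorem 1.2 for $\mathbb X=\mathbb R$.* Fix $J=(-a,a)$ and the triangle $\mathcal T_a=\{t>0,\ |x|+t<a\}$. Take $L=8a$, and write $P_L$ for the Dirac sea on $\mathbb T$. Choose smooth real functions $\zeta,\chi$ on $\mathbb T$ with $\zeta^2+\chi^2=1$, $\zeta=1$ on $J$, and $\operatorname{supp}\zeta\subset(-2a,2a)$. Put

$$
\tilde\gamma_0=\zeta\gamma_0\zeta+\chi P_L\chi .
$$

Then $0\le\tilde\gamma_0\le1$ and $1_J\tilde\gamma_01_J=1_J\gamma_01_J$. Moreover,

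$$
\tilde\gamma_0-P_L=\zeta(\gamma_0-P)\zeta+\zeta(P-P_L)\zeta+(\zeta P_L\zeta+\chi P_L\chi-P_L).
$$

The first term is Hilbert–Schmidt, and the other two have bounded kernels by (1.6). So $\tilde\gamma_0$ is admissible.

Let $\varphi\in C_c^\infty(\mathcal T_a)$ and let $\varepsilon$ be small. By finite propagation speed, $U_\sigma^*V_\varepsilon(\varphi)U_\sigma$ has its kernel supported in $J\times J$ and depends only on $\sigma|_{\mathcal T_a}$. Hence, inside $\mathcal T_a$, the gap equation on $\mathbb R$ for $\gamma_0$ coincides with the gap equation on $\mathbb T$ for $\tilde\gamma_0$. We take $S1_{\mathcal T_a}$ as the source on $\mathbb T$.

Section 4.3 provides a solution in $\mathcal T_a$, and Proposition 4.1 shows that it is unique there. The solutions for different $a$ are therefore compatible and define a unique solution on $[0,\infty)\times\mathbb R$. Admissibility of $\gamma(t)$ and statement (ii) follow from the corresponding facts on $\mathbb T$ and from translation invariance. ∎

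## 5 Removal of the cutoff and large-time behaviour

For $\varepsilon>0$, the map $V_\varepsilon:L^2(\mathbb T)\to\mathfrak S_2$ is bounded. In the interaction picture, (1.5) is thus an ordinary differential equation for $Q\in\mathfrak S_2$ with a locally Lipschitz right-hand side. It preserves $0\le\gamma\le1$, so the right-hand side grows at most linearly, and the solution is unique and global. We now show that the inversion of Section 3 is uniform in the cutoff.

### 5.1 The nonlocal operator with cutoff

Between a right-moving wave of momentum $p$ and a left-moving wave of momentum $q$, the operator $V_\varepsilon(\sigma)$ has the matrix element

$$
L^{-1/2}\,\hat\sigma_k\,\hat\theta(\varepsilon\xi),\qquad k=p-q,\quad\xi=\tfrac12(p+q),\tag{5.1}
$$

where $\sum_k|\hat\sigma_k|^2=\|\sigma\|_{L^2(\mathbb T)}^2$. The linear response in (1.5) has two such vertices, and so carries the factor $\hat\theta(\varepsilon\xi)^2$. By (3.3), the system (1.5) is equivalent on $I$ to

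$$
\mathcal L_\varepsilon\sigma+\mathcal N_\varepsilon(\sigma,\gamma_0)=S,\qquad\mathcal L_\varepsilon:=\mathcal L_\varepsilon^{\theta*\theta}.
$$

**Lemma 5.1.** *Let $\Xi\subset\mathbb R$ be a translate of $\frac{2\pi}L\mathbb Z$. For $\omega\in\mathbb R$ and $1/L\le a\le1/\varepsilon$,*

$$
\frac2L\sum_{\xi\in\Xi}\frac{\hat\theta(\varepsilon\xi)^2}{\max(|2\xi+\omega|,a)}\le\frac1{\lambda_\varepsilon}-\frac1\pi\log\frac am+C .\tag{5.2}
$$

*Consequently, for $\varepsilon\le T$ and $mT$ small, $\mathcal L_\varepsilon$ is invertible on $L^2(I\times\mathbb T)$, and its inverse has norm at most $C/\log(1/mT)$.*

*Proof.* Since $|\hat\theta|\le1$, comparison with an integral bounds the terms with $|2\xi+\omega|\le1/\varepsilon$ by $\frac1\pi\log\frac1{\varepsilon a}+C$. The other terms contribute at most $\frac{2\varepsilon}L\sum\hat\theta(\varepsilon\xi)^2\le C$. By (1.2), $\lambda_\varepsilon^{-1}=\frac1\pi\log\frac1{m\varepsilon}+O(1)$. This proves (5.2).

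The $(p,q)$ matrix element $y$ of the linear response solves

$$
i\dot y=2\xi y+\tfrac12(\operatorname{sgn}p+\operatorname{sgn}q)L^{-1/2}\hat\sigma_k\hat\theta(\varepsilon\xi).
$$

Hence $\mathcal L_\varepsilon$ has the bounded symbol

$$
F_\varepsilon(s,k)=\frac1{\lambda_\varepsilon}-\frac2L\sum_{|\xi|>|k|/2}\frac{\hat\theta(\varepsilon\xi)^2\operatorname{sgn}\xi}{2\xi-is},\qquad\xi\in\tfrac k2+\tfrac{2\pi}L\big(\mathbb Z+\tfrac12\big).
$$

On the line $\operatorname{Re}s=1/T$, (5.2) gives $\operatorname{Re}F_\varepsilon\ge\frac1\pi\log\frac1{mT}-C$. By Plancherel's theorem, $\mathcal L_\varepsilon$ is coercive with this constant on $L^2(I\times\mathbb T)$ with the weight $e^{-2t/T}$. The Lax–Milgram lemma concludes the proof. ∎

### 5.2 Convergence of the dynamics

*Proof of Theorem 1.3.* Choose $R\geq1$ larger than $\|S\|$, $\|\sigma\|$ and $1+\sup_t\|Q(t)\|_2$ on the time interval in question. This is possible by Theorem 1.2. By Lemma 5.1 and (3.6), there is a step $T$, depending only on $R$, $m$, $L$ and $\theta$, such that for small $\varepsilon$ the map

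$$
\Phi_\varepsilon(f)=\mathcal L_\varepsilon^{-1}\big(S-\mathcal N_\varepsilon(f,\gamma_{0,\varepsilon})\big)
$$

is a contraction of the ball of radius $R$, with constant $\frac12$. Its fixed point is $\sigma_\varepsilon$. Hence

$$
\|\sigma_\varepsilon-\sigma\|\le2\|\Phi_\varepsilon(\sigma)-\sigma\|=2\|\mathcal L_\varepsilon^{-1}\mathcal L\sigma-\sigma\|+o(1),
$$

where we used Proposition 3.4. For the functions $\sigma_n$ in (4.6), Proposition 3.1 gives

$$
\mathcal L_\varepsilon^{-1}\mathcal L\sigma_n-\sigma_n=\mathcal L_\varepsilon^{-1}(\mathcal L-\mathcal L_\varepsilon)\sigma_n\to0 .
$$

The operators $\mathcal L_\varepsilon^{-1}$ are uniformly bounded, so the same convergence holds for $\sigma$. Thus $\sigma_\varepsilon\to\sigma$ on $I$. By (2.1), $\gamma_\varepsilon(t)-\gamma(t)\to0$ in $\mathfrak S_2$, uniformly on $I$. Finitely many such steps cover the whole interval. ∎

### 5.3 Absence of runaway solutions

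*Proof of Theorem 1.4.* We first work at fixed $\varepsilon$ and omit it from $\sigma$ and $Q$. Let $E_n$ be the eigenvalues of $D$, and take matrix elements in the plane-wave basis.

**Conservation of energy.** Let $f_M$ be the odd, $1$-Lipschitz function that equals $E$ on $[0,M]$, decreases linearly to zero on $[M,2M]$, and vanishes afterwards. Then

$$
\frac d{dt}\operatorname{Tr}(f_M(D)Q)=i\operatorname{Tr}\big([V_\varepsilon(\sigma),f_M(D)]Q\big).
$$

By (5.1), the commutator converges in $\mathfrak S_2$ to $[V_\varepsilon(\sigma),D]$, boundedly on compact time intervals. The terms $f_M(E_n)Q_{nn}$ are nonnegative and increase with $M$. Therefore

$$
\frac d{dt}\operatorname{Tr}(DQ)=i\operatorname{Tr}\big([V_\varepsilon(\sigma),D]Q\big).
$$

By (1.5), the derivative of $\frac12\lambda_\varepsilon\|\rho_\varepsilon\|_{L^2(\mathbb T)}^2$ is the same expression. So $\mathcal E_\varepsilon$ is conserved.

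**Lower bound.** From $\gamma^2\le\gamma$ we get $(Q^2)_{nn}\le|Q_{nn}|$. Put $w=|E_n|+|E_{n'}|$ and $v=V_\varepsilon(\sigma)_{nn'}$. Since $\sigma=-\lambda_\varepsilon\rho_\varepsilon$,

$$
\mathcal E_\varepsilon\ge\sum_{n,n'}\Big(\tfrac12w|Q_{nn'}|^2+\operatorname{Re}(\bar vQ_{nn'})\Big)+\frac{\|\sigma\|_{L^2(\mathbb T)}^2}{2\lambda_\varepsilon}.
$$

Fix $M\ge1/L$. There are finitely many terms with $w\le M$. Since $|Q_{nn'}|\le1$, they contribute at least $-C'\|\sigma\|_{L^2(\mathbb T)}$, where $C'$ depends on $M$ and $L$.

For $w>M$ we complete the square. Where $v\neq0$ we have $w\ge2|\xi|$, so (5.2) with $a=M$ bounds $\sum_{w>M}|v|^2/w$. This gives

$$
\mathcal E_\varepsilon\ge\frac12\sum_{w>M}w\Big|Q_{nn'}+\frac vw\Big|^2+\frac12\Big(\frac1\pi\log\frac Mm-C\Big)\|\sigma\|_{L^2(\mathbb T)}^2-C'\|\sigma\|_{L^2(\mathbb T)} .
$$

Choose $M$ so that the middle coefficient is positive. Then $\|\sigma(t)\|_{L^2(\mathbb T)}$ and the first sum are bounded, uniformly in $t$ and in small $\varepsilon$. For $M'\ge M$, (5.1) also gives

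$$
\sum_{w>M'}\frac{|v|^2}{w^2}\le\frac{C}{M'}\|\sigma\|^2_{L^2(\mathbb T)}.
$$

Consequently $\sum_{w>M'}|Q_{nn'}(t)|^2=O(1/M')$, with the same uniformity. Both bounds pass to the limit by Theorem 1.3. A set of operators with bounded entries and uniformly small Hilbert–Schmidt tails is precompact in $\mathfrak S_2$. ∎

**Remark 5.2.** The hypothesis of Theorem 1.4 holds whenever $\operatorname{Tr}(DQ_0)<\infty$. It also holds for the vacuum of any constant mass $M>0$. Indeed, the negative spectral projections of $D+V_\varepsilon(M)$ converge to this state in $\mathfrak S_2$, and their energy is at most

$$
\sum_p\Big(|p|-\sqrt{p^2+M^2\hat\theta(\varepsilon p)^2}\Big)+\frac{LM^2}{2\lambda_\varepsilon}=O(1).
$$

## A Admissible initial states

**Proposition A.1.** *Let $\sigma_0\in L^\infty(\mathbb X)$ and $D'=D+V(\sigma_0)$. Let $n:\mathbb R\to[0,1]$ be a Borel function with $n(E)-1_{E<0}=O((1+|E|)^{-1})$. Then $n(D')$ is admissible.*

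*Proof.* For a bounded interval $J$ and $|\eta|\ge1$, Plancherel's theorem gives $\|1_J(D+i\eta)^{-1}\|_2=O(|\eta|^{-1/2})$. By the resolvent identity,

$$
\big\|1_J\big[(D'+i\eta)^{-1}-(D+i\eta)^{-1}\big]\big\|_2=O(|\eta|^{-3/2}).
$$

In particular, $1_Jf(D)$ and $1_Jf(D')$ are Hilbert–Schmidt whenever $f(E)=O((1+|E|)^{-1})$. We may therefore replace both $n(E)$ and $1_{E<0}$ by $\frac12-\frac1\pi\arctan E$. The claim now follows by integrating the displayed bound, since

$$
\arctan E=\int_1^\infty\operatorname{Re}(E+i\eta)^{-1}d\eta .\qquad∎
$$
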